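\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Knull}{\mathrm{K}_0}
\newcommand{\Knum}{\mathrm{K}_{\mathrm{num}}}

\begin{document}

\title[Numerical Cartan determinants]{Numerical Cartan determinants and the hard Lefschetz property}
\author{Claude}
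\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cartan determinant conjecture for finite dimensional algebras has a geometric counterpart, raised by Liu, Shen and Zhang: does the Euler form on the numerical Grothendieck group of a smooth projective variety have positive determinant? They proved this under the numerical Hodge standard conjecture. We determine the exact strength of the question over the complex numbers. The determinant is positive for all varieties of dimension $2p$ if and only if, on all polarized varieties and in all codimensions up to $p$, hard Lefschetz holds for cycles modulo numerical equivalence and the Hodge forms on primitive cycles have positive determinant. In particular, the sign of one determinant, known for all varieties, implies the numerical hard Lefschetz conjecture. We do not decide the question unconditionally.
\end{abstract}

\maketitle

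\section{Introduction}\label{sect:intro}

In 1954 Eilenberg \cite{Eilenberg} showed that the Cartan matrix of a finite dimensional algebra of finite global dimension has determinant $\pm1$. The \emph{Cartan determinant conjecture} asserts that the value is always $+1$. It holds in global dimension two \cite{Zacharia}, for positively graded algebras \cite{Wilson}, and for representation-finite algebras \cite{Enomoto,ChenGuo}.

The Cartan matrix is a Gram matrix of the \emph{Euler form}
\[
\chi(E,F)=\sum_i(-1)^i\dim\Ext^i(E,F),
\]
and so it makes sense for a smooth projective variety $X$ as well. The form $\chi$ is non-degenerate on the numerical Grothendieck group $\Knum(X)$. Its determinant in an integral basis is the \emph{numerical Cartan determinant} of $X$. This integer need not be a unit, and Liu, Shen and Zhang \cite[Question~1.4]{LSZ} ask whether it is positive. They pose the question for all smooth and proper dg categories, and study it for varieties. Their main result \cite[Theorem~1.5]{LSZ} gives an affirmative answer
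\begin{itemize}
\item[$\circ$] if $X$ has odd dimension, and
\item[$\circ$] if $X$ has even dimension and satisfies the numerical form of Grothendieck's standard conjecture of Hodge type \cite{Grothendieck,Kleiman}.
\end{itemize}
The second hypothesis is much stronger in appearance than the conclusion. It says that certain forms are definite, while the conclusion concerns a single sign. One might therefore hope to remove it by an elementary argument, as in odd dimension.

We show that any such argument would prove an open conjecture on algebraic cycles. Suppose that hard Lefschetz fails for cycles modulo numerical equivalence, on some complex variety of any dimension. From one class in the kernel we construct two varieties whose numerical Cartan determinants have \emph{opposite signs}. This leads to a converse of the theorem of Liu, Shen and Zhang, in which definiteness is replaced by positivity of the determinant. The question itself thus turns out to be equivalent to a weak form of the standard conjectures, and we do not prove either of them.

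Two ingredients of the proof are classical. Cycles on a generic complete intersection are controlled by spreading them out, as is customary in Noether--Lefschetz theory, compare \cite{Nori}. Lefschetz properties on projective bundles have been used to study Chern classes since Bloch and Gieseker \cite{BG}, see also \cite{RT}. The new step is a choice of bundle which changes an intersection form by exactly one negative square.

Section~\ref{sect:results} states the results. Section~\ref{sect:setup} collects the facts on cycles and vector bundles that enter the proofs, which are given in Section~\ref{sect:proofs}. Section~\ref{sect:example} displays the change of sign in the smallest possible case. Our general reference for intersection theory is \cite{Fulton}, and for Hodge theory it is \cite{Voisin}.

\section{Positivity of numerical Cartan determinants}\label{sect:results}

All varieties are smooth, projective and connected, and they are defined over $\CC$. We write $\eps(X)\in\{1,-1\}$ for the sign of the numerical Cartan determinant of $X$. By $N^j(X)$, or just $N^j$, we denote the $\QQ$-vector space of cycles of codimension $j$ modulo numerical equivalence.

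Let $X$ have dimension $d$, and let $L$ be an ample line bundle. We use the same letter for its class in $N^1$. For $2j\leq d$ the space of \emph{primitive} classes and its \emph{Hodge form} are
\[
P^j=\ker\bigl(L^{d-2j+1}\colon N^j\to N^{d-j+1}\bigr),\qquad
Q_j(x,y)=(-1)^j\int_X xy\,L^{d-2j}.
\]
The numerical Hodge standard conjecture predicts that $Q_j$ is positive definite on $P^j$. We say that $(X,L)$ has the \emph{hard Lefschetz property in codimension $j$} if the map
\[
L^{d-2j}\colon N^j\longrightarrow N^{d-j}
\]
is bijective. A form on the zero space has determinant $1$.

\subsection*{The strength of the question}
Our main result compares a statement on varieties of one fixed dimension with a statement on varieties of all dimensions.

\begin{thm}[Equivalence]\label{thm:main}
For each integer $p\geq1$ the following assertions are equivalent.
\begin{enumerate}[\upshape(i)]
\item Every variety of dimension $2p$ has positive numerical Cartan determinant.
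\item For every polarized variety $(X,L)$, and every $j\leq p$ with $2j\leq\dim X$, the hard Lefschetz property holds in codimension $j$, and the form $Q_j$ on $P^j$ has positive determinant.
\end{enumerate}
\end{thm}

The implication from (ii) to (i) is essentially the computation in \cite{LSZ}. The new direction is the opposite one.

\begin{cor}\label{cor:lefschetz}
Assume that all varieties have positive numerical Cartan determinant. Then every polarized variety has the hard Lefschetz property in every codimension $j\leq d/2$, where $d$ is its dimension. In particular, $\dim N^j\leq\dim N^{j+1}$ for $j<d/2$.
\end{cor}

\subsection*{Change of sign}
Theorem~\ref{thm:main} rests on the following construction.

\begin{thm}[Change of sign]\label{thm:flip}
Let $(X,L)$ be a polarized variety of dimension $d\geq2p$, where $p\geq1$. Assume that the hard Lefschetz property holds in all codimensions $j<p$ and fails in codimension $p$. Then there are varieties $Y$ and $Y'$ of dimension $2p$, both complete intersections in projective bundles over $X$, such that $\eps(Y)=-\eps(Y')$.
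\end{thm}

No assumption is made on $\eps(X)$ or on the dimension of the kernel of $L^{d-2p}$. In particular, $d$ may be odd.

\subsection*{Where the difficulty lies}
The question does not become easier if it is restricted to rational varieties.

\begin{cor}\label{cor:rational}
The following assertions are equivalent, and each of them implies the conclusion of Corollary~\ref{cor:lefschetz}.
\begin{enumerate}[\upshape(i)]
\item $\eps(X)=1$ for all varieties $X$.
\item $\eps$ is a birational invariant.
\item $\eps(X)=1$ for all rational varieties $X$.
\end{enumerate}
\end{cor}

For orientation we add a well known consequence of the Hodge--Riemann relations, compare \cite{Lieberman}.

\begin{prop}\label{prop:hodge}
If the Hodge conjecture holds in all codimensions smaller than $p$, then so do the assertions of Theorem~\ref{thm:main}. In particular, they hold for $p\leq2$.
\end{prop}

To our knowledge both assertions are open for $p\geq3$. Thus the first undecided case is that of sixfolds, and by Theorem~\ref{thm:main} it contains the hard Lefschetz property in codimension three for varieties of arbitrary dimension.

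\section{The setting}\label{sect:setup}

We put $r_j(X)=\dim N^j(X)$ and $N^{\leq j}=N^0\oplus\cdots\oplus N^j$. The intersection pairing $N^j\times N^{d-j}\to\QQ$ is perfect. The \emph{negative index} of a rational symmetric bilinear form, possibly degenerate, is the maximal dimension of a negative definite subspace.

\subsection{The sign of the Euler form}
We recall the following computation from \cite[Section~2]{LSZ}.

\begin{lem}\label{lem:sign}
Let $Y$ be a variety of dimension $2p$, and let $\nu$ be the negative index of the form $(-1)^p\int_Yxy$ on $N^p(Y)$. Then
\[
\eps(Y)=(-1)^{r_0(Y)+\cdots+r_{p-1}(Y)+\nu}.
\]
\end{lem}

\begin{proof}
The Chern character identifies $\Knum(Y)\otimes\QQ$ with $N^*(Y)$. By Riemann--Roch it transforms $\chi$ into the form $\int_Yx^\vee y\,\td(Y)$, where $x^\vee=(-1)^jx$ for $x\in N^j$. Multiplication by $\td(Y)$ is unipotent. Hence $\eps(Y)$ is the sign of the determinant of the symmetric form $\int_Yx^\vee y$. For $j<p$ the summand $N^j\oplus N^{2p-j}$ is a sum of $r_j(Y)$ hyperbolic planes, and the summand $N^p$ contributes $(-1)^\nu$.
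\end{proof}

A semiorthogonal decomposition of the derived category puts the Euler form into block triangular shape. Orlov's formulae for projective bundles and blow-ups \cite{Orlov} therefore give
\begin{equation}\label{eq:orlov}
\eps(Y\times\PP^2)=\eps(Y)^3,\qquad
\eps(\mathrm{Bl}_Y\PP^m)=\eps(Y)^{c-1},
\end{equation}
where $Y\subset\PP^m$ has codimension $c\geq2$ in the second formula.

\subsection{Lefschetz decomposition}\label{ssect:lefschetz}
Let $(X,L)$ have dimension $d\geq2p$, and assume the hard Lefschetz property in all codimensions smaller than $p$. Let $1\leq j\leq p$. For $x\in N^j$ there is a unique $y\in N^{j-1}$ with $L^{d-2j+1}x=L^{d-2j+2}y$. Hence $N^j=LN^{j-1}\oplus P^j$, and by induction
\begin{equation}\label{eq:decomposition}
N^j=\bigoplus_{i=0}^jL^{j-i}P^i\qquad(0\leq j\leq p).
\end{equation}
For $x\in P^i$ and $y\in P^{i'}$ with $i<i'\leq p$ we have
\begin{equation}\label{eq:orthogonal}
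\int_Xxy\,L^{d-i-i'}=0,
\end{equation}
since $d-i-i'\geq d-2i'+1$. So \eqref{eq:decomposition} is orthogonal for the form $\int_Xxy\,L^{d-2j}$. It follows that $Q_j$ is non-degenerate for $j<p$, and that the radical of $Q_p$ is
\[
R=\ker\bigl(L^{d-2p}\colon N^p\to N^{d-p}\bigr).
\]

\begin{lem}\label{lem:product}
Assume in addition that $R=0$, and let $\nu$ be the negative index of the form $(-1)^p\int_Xxy\,L^{d-2p}$ on $N^p$. Then
\[
(-1)^{r_0(X)+\cdots+r_{p-1}(X)+\nu}=\prod_{i=0}^p\sgn\det Q_i.
\]
\end{lem}

\begin{proof}
On $L^{p-i}P^i$ the form equals $(-1)^{p-i}Q_i$. By \eqref{eq:decomposition} we have $\sum_{j<p}r_j(X)=\sum_{i\leq p}(p-i)\dim P^i$. The factors $(-1)^{(p-i)\dim P^i}$ therefore cancel.
\end{proof}

\subsection{Segre classes}
Let $E$ be a vector bundle of rank $r$ on $X$. We denote by $\pi\colon\PP(E)\to X$ the bundle of one-dimensional quotients, and by $\xi$ the class of $\Oo(1)$. The \emph{Segre classes} are $s_i(E)=\pi_*\xi^{r-1+i}$. Their sum is
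\begin{equation}\label{eq:segre}
s(E)=c(E^\vee)^{-1}=\exp\Bigl(\sum_{i\geq1}(i-1)!\,\ch_i(E)\Bigr).
\end{equation}
It is multiplicative on direct sums, and $s(L^{\otimes a})=(1-aL)^{-1}$.

Assume that $L$ is very ample. We call a non-zero vector bundle \emph{positive} if it is a quotient of a finite direct sum of line bundles $L^{\otimes a}$ with $a\geq1$. Direct sums of positive bundles are positive. If $E$ is positive, then $\Oo(1)$ is very ample on $\PP(E)$.

\begin{lem}\label{lem:bundle}
Let $w\in N^e$ be the class of a cycle with integer coefficients, where $e\geq1$. Then there is a positive bundle $E$ such that
\[
s_i(E)\in\QQ L^i\quad\text{for }i<e,\qquad s_e(E)\in(e-1)!\,w+\QQ L^e.
\]
\end{lem}

\begin{proof}
Let $\Lambda\subset\Knull(X)$ be the subgroup generated by the powers of $L$, and let $F$ be a vector bundle. For large $a$ the bundle $F^\vee\otimes L^{\otimes a}$ is globally generated. So $F$ is a proper subbundle of a direct sum of copies of $L^{\otimes a}$. The quotient $F_1$ is positive, and $[F_1]\equiv-[F]$ modulo $\Lambda$. Applying this step twice we find a positive bundle congruent to $[F]$. Each class in $\Knull(X)$ is a difference of vector bundles, and hence is congruent modulo $\Lambda$ to a positive bundle.

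Write $w=\sum n_V[V]$ with subvarieties $V$, possibly singular, and choose a positive bundle $E$ congruent to $\sum n_V[\Oo_V]$. Then $\ch_i(E)\in\QQ L^i$ for $i<e$, and $\ch_e(E)\in w+\QQ L^e$. The claim follows from \eqref{eq:segre}.
\end{proof}

\subsection{Hankel determinants}
Fix $n\geq1$ and write $(1-t)^{-n}=\sum_kh_kt^k$. For $m\geq2q$ put
\[
D(m,q)=\det\,(h_{m-a-b})_{0\leq a,b\leq q}.
\]
We reverse the order of the columns and apply the Jacobi--Trudi formula \cite[I.3]{Macdonald}. It shows that $(-1)^{q(q+1)/2}D(m,q)$ is the value at $(1,\ldots,1)\in\QQ^n$ of the Schur polynomial of the partition with $q+1$ parts equal to $m-q$. Consequently
\begin{equation}\label{eq:hankel}
(-1)^{q(q+1)/2}D(m,q)>0\qquad\text{for }n\geq q+1.
\end{equation}

\section{Proofs and complements}\label{sect:proofs}

We first compute $\eps$ for a generic complete intersection in terms of the ambient variety. We then apply the result to projective bundles.

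\subsection{Generic complete intersections}

\begin{prop}\label{prop:section}
Let $Z$ be a variety of dimension $2p+c$, where $p\geq1$ and $c\geq0$, and let $\xi$ be a very ample class. For $j<p$ let $\rho_j$ be the rank of the pairing
\[
N^j(Z)\times N^{2p-j}(Z)\longrightarrow\QQ,\qquad(x,y)\longmapsto\int_Zxy\,\xi^c.
\]
Let $\nu$ be the negative index of the form $(-1)^p\int_Zxy\,\xi^c$ on $N^p(Z)$. Then there is a complete intersection $Y\subset Z$ of dimension $2p$ with
\[
\eps(Y)=(-1)^{\rho_0+\cdots+\rho_{p-1}+\nu}.
\]
\end{prop}

\begin{proof}
For $c=0$ this is Lemma~\ref{lem:sign}, so assume $c>0$. Choose a countable algebraically closed field $k_0\subset\CC$ over which $Z$ and $\xi$ are defined, and let $Z_0$ be the model of $Z$. Let $S$ be the affine space over $k_0$ of $c$-tuples of sections of $\xi$. The universal zero locus $\Yy\subset Z_0\times S$ is a vector bundle over $Z_0$, because $\xi$ is globally generated. Put $K=k_0(S)$ and choose a $k_0$-embedding $\bar K\subset\CC$. Let $Y$ be the base change to $\CC$ of the generic fibre $\Yy_K$. By Bertini's theorem it is smooth and connected of dimension $2p$. We denote the inclusion by $\iota\colon Y\to Z$, and we write $A^j$ for the $\QQ$-span of the cycle classes in $H^{2j}$.

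Every cycle on $Y$ is algebraically equivalent to a cycle defined over $\bar K$. Let $\alpha$ be such a cycle, of codimension $j$, and let $\bar\alpha$ be the average of its finitely many conjugates under $\Gal(\bar K/K)$. Then $\bar\alpha$ is a cycle on $\Yy_K$ with rational coefficients. Taking closures we extend it to $\Yy$. The pull-back $\CH^j(Z_0)\to\CH^j(\Yy)$ is surjective, so the class of $\bar\alpha$ belongs to $\iota^*A^j(Z)$.

Let $v\in A^j(Y)$ be the class of $\alpha-\bar\alpha$. We claim that
\begin{equation}\label{eq:vanishing}
\int_Yv\cdot\iota^*u=0\qquad\text{for all }u\in H^*(Z).
\end{equation}
By the comparison theorem we may check this in $\ell$-adic cohomology over $\bar K$. There the Galois group fixes each class $\iota^*u$, since $Z$ is defined over the algebraically closed field $k_0$, and it preserves the cup product pairing. So all conjugates of $\alpha$ have the same product with $\iota^*u$. This proves \eqref{eq:vanishing}.

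The map $\iota^*\colon H^a(Z)\to H^a(Y)$ is surjective for $a<2p$ by the weak Lefschetz theorem. By the hard Lefschetz theorem for $H^*(Y)$ it is then also surjective for $a>2p$. Thus \eqref{eq:vanishing} forces $v=0$ unless $j=p$. For $j=p$ it shows that $\xi v$ is orthogonal to $H^{2p-2}(Y)$, so that $\xi v=0$. Hence the classes $v$ form a space $V$ of primitive rational classes of type $(p,p)$. By the Hodge--Riemann relations the form $(-1)^p\int_Yxy$ is positive definite on $V$.

We have shown that $A^*(Y)$ is the orthogonal sum of $\iota^*A^*(Z)$ and $V$. Now $N^*(Y)$ is the quotient of $A^*(Y)$ by the radical of the intersection form, and
\[
\int_Y\iota^*x\cdot\iota^*y=\int_Zxy\,\xi^c.
\]
It follows that $r_j(Y)=\rho_j$ for $j<p$, and that the form $(-1)^p\int_Yxy$ on $N^p(Y)$ has negative index $\nu$. Lemma~\ref{lem:sign} gives the claim.
\end{proof}

\subsection{Projective bundles}
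For a vector bundle $E$ on $X$ we consider the symmetric bilinear form
\[
\beta_E(x,y)=\int_Xxy\,s(E)
\]
on $N^*(X)$. It does not respect the grading, and this is what allows classes of different codimensions to interact.

\begin{cor}\label{cor:bundle}
Let $X$ have dimension $d\geq2p$, where $p\geq1$, and let $E$ be a positive bundle. Assume that $\beta_E$ is non-degenerate on $N^{\leq j}(X)$ for each $j<p$. Let $\nu(E)$ be the negative index of $(-1)^p\beta_E$ on $N^{\leq p}(X)$. Then there is a complete intersection $Y\subset\PP(E)$ of dimension $2p$ with
\[
\eps(Y)=(-1)^{\sigma+\nu(E)},\qquad\text{where }\sigma=\sum_{j<p}\dim N^{\leq j}(X).
\]
\end{cor}

\begin{proof}
We apply Proposition~\ref{prop:section} to $Z=\PP(E)$. If $E$ has rank $r$, then $c=d+r-1-2p$. By the projective bundle formula, the map $N^{\leq j}(X)\to N^j(Z)$ which sends $x\in N^a(X)$ to $\xi^{j-a}\pi^*x$ is surjective. For $x\in N^a(X)$ and $y\in N^b(X)$ with $a\leq j$ and $b\leq2p-j$ we have
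\[
\int_Z(\xi^{j-a}\pi^*x)(\xi^{2p-j-b}\pi^*y)\,\xi^c=\int_Xxy\,s_{d-a-b}(E)=\beta_E(x,y).
\]
Hence $\nu=\nu(E)$, and $\rho_j$ is the rank of $\beta_E$ on $N^{\leq j}\times N^{\leq2p-j}$. For $j<p$ this rank is $\dim N^{\leq j}$, by our assumption.
\end{proof}

\subsection{Change of sign}
We now prove Theorem~\ref{thm:flip}. Replacing $L$ by a power, we may assume that it is very ample. We use the notation of Section~\ref{ssect:lefschetz}. Since $N^p$ and $N^{d-p}$ have the same dimension, the hypothesis says that $R\neq0$.

Choose a complement $P'$ of $R$ in $P^p$, so that $Q_p$ is non-degenerate on $P'$. We put
\[
T_j=N^{\leq j}\quad\text{for }j<p,\qquad T_p=N^{\leq p-1}\oplus LN^{p-1}\oplus P'.
\]
These are graded subspaces, and $N^{\leq p}=T_p\oplus R$. For $x\in N^{\leq p}$ let $x_0\in\QQ$ denote the component of degree zero. We fix $n=p+1$.

\medskip
\emph{Step 1: the split bundle.} Let $E'=L^{\oplus n}$ and $\gamma=\beta_{E'}$. Thus
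\[
\gamma(x,y)=\int_Xxy\,(1-L)^{-n}.
\]
For $z\in R$ and $y\in N^b$ with $b\leq p$, the number $\gamma(z,y)$ is a multiple of $\int_Xzy\,L^{d-p-b}$. This vanishes because $d-p-b\geq d-2p$. So $R$ lies in the radical of $\gamma$ on $N^{\leq p}$, and $\nu(E')$ is the negative index of $(-1)^p\gamma$ on $T_p$.

\begin{lem}\label{lem:model}
The form $\gamma$ is non-degenerate on $T_j$ for each $j\leq p$. Moreover, let $u\in T_p$ be the vector with $\gamma(u,x)=x_0$ for all $x\in T_p$. Then $(-1)^p\gamma(u,u)>0$.
\end{lem}

\begin{proof}
By \eqref{eq:decomposition}, the space $T_j$ is the direct sum of the blocks
\[
P^i\oplus LP^i\oplus\cdots\oplus L^{j-i}P^i\qquad(0\leq i\leq j),
\]
where $P^p$ has to be replaced by $P'$. Different blocks are orthogonal by \eqref{eq:orthogonal}. For $x,y\in P^i$ we have
\[
\gamma(L^ax,L^by)=(-1)^ih_{d-2i-a-b}\,Q_i(x,y).
\]
So the form on the $i$th block is, up to sign, the tensor product of a non-degenerate form with a Hankel matrix of determinant $D(d-2i,j-i)$. This determinant is non-zero by \eqref{eq:hankel}, which proves the first claim.

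The functional $x\mapsto x_0$ vanishes on all blocks with $i>0$. Hence $u$ lies in the block with basis $1,L,\ldots,L^p$, and $\gamma(u,u)$ is the entry in position $(0,0)$ of the inverse Gram matrix of that block. By Cramer's rule,
\[
\gamma(u,u)=\frac{D(d-2,p-1)}{D(d,p)\,\int_XL^d}.
\]
By \eqref{eq:hankel} its sign is $(-1)^{p(p+1)/2-p(p-1)/2}=(-1)^p$.
\end{proof}

\emph{Step 2: the perturbed bundle.} Put $e=d-p$, and note that $e\geq1$. Since the intersection pairing is perfect, there is a cycle class $w\in N^e$ with integer coefficients such that the functional $z\mapsto\int_Xzw$ is non-zero on $R$. Choose $E$ for this class as in Lemma~\ref{lem:bundle}. For each integer $t\geq1$ consider the positive bundle
\[
E_t=E\oplus(L^{\otimes t})^{\oplus n},\qquad s(E_t)=s(E)\,(1-tL)^{-n}.
\]
We define a form $\gamma_t$ on $N^{\leq p}$ by
\[
\gamma_t(x,y)=t^{a+b-d}\beta_{E_t}(x,y)\qquad(x\in N^a,\ y\in N^b).
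\]
It arises from $\beta_{E_t}$ by rescaling each $N^a$ and multiplying by a positive number. So the two forms have the same rank and the same signature on each graded subspace.

The number $\beta_{E_t}(x,y)$ is a polynomial in $t$ of degree at most $d-a-b$, and the coefficient of $t^{d-a-b}$ is $\gamma(x,y)$. Therefore $\gamma_t$ converges to $\gamma$ as $t\to\infty$. By Lemma~\ref{lem:model} we can fix $t$ so large that the following hold.
\begin{enumerate}[\upshape(a)]
\item For each $j\leq p$ the form $\gamma_t$ is non-degenerate on $T_j$, with the same signature as $\gamma$.
\item The vector $u_t\in T_p$ with $\gamma_t(u_t,x)=x_0$ for all $x\in T_p$ satisfies $(-1)^p\gamma_t(u_t,u_t)>0$.
\end{enumerate}

\medskip
\emph{Step 3: one more negative square.} Let $z\in R$ and $y\in N^b$ with $b\leq p$. Then
\[
\beta_{E_t}(z,y)=\int_Xzy\,s_{e-b}(E_t).
\]
If $b\geq1$, then $s_{e-b}(E_t)$ is a multiple of $L^{d-p-b}$, and this class annihilates $z$. For $b=0$ we use that $s_e(E_t)$ differs from $(e-1)!\,w$ by a multiple of $L^e$, which again annihilates $z$. Altogether we obtain
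\begin{equation}\label{eq:border}
\gamma_t(z,y)=\lambda(z)\,y_0\qquad(z\in R,\ y\in N^{\leq p}),
\end{equation}
where $\lambda(z)=t^{-e}(e-1)!\int_Xzw$ is a non-zero functional on $R$.

By \eqref{eq:border}, the orthogonal complement of $T_p$ in $N^{\leq p}$ with respect to $\gamma_t$ consists of the vectors $z-\lambda(z)u_t$ with $z\in R$. Since $p\geq1$, formula \eqref{eq:border} also gives $\gamma_t(z,z')=0$ for $z,z'\in R$. Using $(u_t)_0=\gamma_t(u_t,u_t)$ we find
\[
\gamma_t\bigl(z-\lambda(z)u_t,\;z'-\lambda(z')u_t\bigr)=-\lambda(z)\lambda(z')\,\gamma_t(u_t,u_t).
\]
In view of (b), the form $(-1)^p\gamma_t$ is negative semidefinite of rank one on this complement. Together with (a) and Step~1 this yields
\[
\nu(E_t)=\nu(E')+1.
\]
By Lemma~\ref{lem:model} and (a), Corollary~\ref{cor:bundle} applies to both $E'$ and $E_t$, with the same number $\sigma$. The resulting varieties $Y'\subset\PP(E')$ and $Y\subset\PP(E_t)$ satisfy $\eps(Y)=-\eps(Y')$. This completes the proof of Theorem~\ref{thm:flip}.\qed

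\subsection{The equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (ii), and let $Y$ be a polarized variety of dimension $2p$. Lemmas~\ref{lem:sign} and~\ref{lem:product} give $\eps(Y)=\prod_{i\leq p}\sgn\det Q_i=1$.

Conversely, assume (i). By the first formula in \eqref{eq:orlov} we have $\eps(Y)=1$ for all varieties $Y$ of dimension $2j$ with $1\leq j\leq p$. Let $(X,L)$ have dimension $d$. We may assume that $L$ is very ample. We prove (ii) by induction on $j$. For $j=0$ it follows from $\int_XL^d>0$.

Let $1\leq j\leq p$ and $2j\leq d$, and suppose that (ii) holds for $(X,L)$ in all smaller codimensions. If the hard Lefschetz property failed in codimension $j$, then Theorem~\ref{thm:flip} would give a variety of dimension $2j$ with negative numerical Cartan determinant. So it holds.

Now apply Proposition~\ref{prop:section} with $Z=X$ and $\xi=L$, and with $j$ in place of $p$. For $i<j$ the pairing of $N^i$ with the subspace $L^{2j-2i}N^i$ of $N^{2j-i}$ is perfect, whence $\rho_i=r_i(X)$. By Lemma~\ref{lem:product} the resulting variety $Y$ satisfies
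\[
1=\eps(Y)=\prod_{i=0}^j\sgn\det Q_i.
\]
The factors with $i<j$ equal $1$ by induction. Hence $\det Q_j>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lefschetz}]
Apply Theorem~\ref{thm:main} for all $p$. If $j<d/2$, then injectivity of $L^{d-2j}$ on $N^j$ implies injectivity of $L\colon N^j\to N^{j+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
Clearly (i) implies (ii), and (ii) implies (iii) because $\eps(\PP^m)=1$. Any variety $Y$ embeds into a projective space $\PP^m$ with even codimension $c\geq2$. By \eqref{eq:orlov} the rational variety $\mathrm{Bl}_Y\PP^m$ has sign $\eps(Y)$. So (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hodge}]
Let $(X,L)$ have dimension $d$, and let $j\leq p$ and $2j\leq d$. In the cohomological Lefschetz decomposition of a class in $A^j(X)$, the components which are not primitive come from rational Hodge classes of codimension smaller than $j$. These are algebraic by assumption, and so the primitive component is algebraic too. Thus $A^j(X)$ is the sum of the spaces $L^{j-i}A^i_{\mathrm{prim}}(X)$ with $i\leq j$.

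By the Hodge--Riemann relations, the form $\int_Xxy\,L^{d-2j}$ is definite on each of these mutually orthogonal summands. It is therefore non-degenerate on $A^j(X)$. This gives $A^j(X)=N^j(X)$ and the hard Lefschetz property in codimension $j$. Further, $P^j$ is the orthogonal complement of $LN^{j-1}$, so it equals $A^j_{\mathrm{prim}}(X)$, where $Q_j$ is positive definite. The last assertion follows from the Lefschetz theorem on $(1,1)$-classes.
\end{proof}

\section{An illustrative example}\label{sect:example}

A variety satisfying the hypothesis of Theorem~\ref{thm:flip} would contradict the standard conjectures, so we can illustrate the proof only on a formal intersection ring. The example shows why it is necessary to pass from $X$ to other varieties.

\begin{exa}
Let $d=3$ and $p=1$. Consider the graded algebra with homogeneous basis
\[
1;\qquad L,\ z;\qquad L^2,\ w;\qquad\mathrm{pt},
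\]
where $L^3=zw=\mathrm{pt}$ and $Lz=z^2=Lw=0$. It satisfies Poincar\'e duality. The form $\int x^\vee y$ is alternating and non-degenerate, so its determinant is positive. Yet the hard Lefschetz property fails in codimension one, with $R=\QQ z$. The determinant of the ring itself therefore does not detect the failure.

Take $n=2$, so that $h_k=k+1$. In the basis $1,L,z$ of $N^{\leq1}$, the classes $(1-L)^{-2}$ and $(1-L)^{-2}+\delta w$, with $\delta\neq0$, give the Gram matrices
\[
\begin{pmatrix}4&3&0\\3&2&0\\0&0&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}4&3&\delta\\3&2&0\\\delta&0&0\end{pmatrix}.
\]
After multiplication by $(-1)^p=-1$, the first has negative index one and the second has negative index two. Here $\sigma=1$, so the formula of Corollary~\ref{cor:bundle} returns the signs $+1$ and $-1$.
\end{exa}

The argument controls only the parity of a negative index. We do not know whether the assertions of Theorem~\ref{thm:main}, taken for all $p$, force the forms $Q_j$ to be positive definite.

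\end{document}
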